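\documentclass{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{result}{Main Result}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\one}{\mathbf{1}}
\setlist{noitemsep}

\title{When Is Partial-Progress Sharing the Only Equilibrium?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Researchers who race on a multi-stage project can publish each intermediate result at once, or conceal it to keep a head start. Banerjee, Goel and Krishnaswamy gave conditions on rewards under which immediate publication, called \emph{partial-progress sharing} (PPS), is an equilibrium. To exclude other equilibria, they assumed that some agents commit to PPS in advance.

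We show that commitment is unnecessary. For separable aptitudes and any acyclic subtask-network, we determine the weakest lower bounds on reward ratios that make PPS a subgame-perfect equilibrium. Apart from a boundary case, the same bounds make PPS the outcome of \emph{every} perfect Bayesian equilibrium. On a line, the optimal threshold for uniqueness is therefore the ability share of the strongest agent. This is $1/n$ for $n$ identical agents, whereas the previously known threshold was $1$.

For arbitrary aptitudes and networks, we give rewards under which even every Nash equilibrium results in PPS. With $m$ subtasks, the expected makespan under these rewards is within a factor $m/(1+\frac12+\dots+\frac1m)$ of optimal, and this factor is tight.
\end{abstract}

\section{Introduction}

A researcher who has solved one step of a large problem faces a choice. If she publishes, she secures the credit for that step, and her rivals catch up. If she stays silent, she keeps her lead, and they spend their time on a question that has already been answered.

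Banerjee, Goel and Krishnaswamy \cite{BGK} modeled this choice by the \emph{treasure-hunt game}, and showed that rewards proportional to difficulty make immediate publication an equilibrium. A designer needs more than that, since a community in which everyone conceals might be stable under the same rewards. This paper asks which rewards leave sharing as the only stable behavior.

\subsection{The Treasure-Hunt Game}

There are $n\ge2$ agents and $m$ subtasks. We write $u\prec v$ if $u$ must be solved before work on $v$ can begin. Agent $i$ solves subtask $u$ at exponential rate $a_i(u)$ when she gives it her full effort. The first agent to publish $u$ receives $R_u$. An agent sees only her own progress and what has been published. She follows \emph{PPS} if she publishes each solution the moment she finds it.

\begin{definition}[\textbf{Separable aptitudes}]
In the \emph{SA model} of \cite{BGK}, $a_i(u)=a_is_u$, where $a_i$ is an ability and $s_u$ is a simplicity. We put
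\[
w_u=R_us_u,\qquad A=\sum_i a_i,\qquad \alpha=\max_i a_i/A .
\]
\end{definition}

Thus $w_u$ is the reward per unit of difficulty. The two main incentive results of \cite{BGK} say that PPS is a subgame-perfect equilibrium on a line if $w_u\ge\alpha w_v$ for all $u\prec v$, and on any network if $w_u\ge w_v$ for all $u\prec v$. The following notion accounts for the difference between them.

\begin{definition}[\textbf{Side subtask}]
A \emph{side subtask} of a pair $u\prec v$ is a subtask that is incomparable with both $u$ and $v$.
\end{definition}

\subsection{Two Warmup Examples}

Uniqueness does not follow from existence, even when the conditions of \cite{BGK} hold strictly. The first example has non-separable aptitudes.

\begin{example}\label{ex:apt}
Let $u\prec v$, with $R_u=1$ and $R_v=3$. The aptitudes for $(u,v)$ are $(4,1)$ for agents $1$ and $2$, and $(1,21)$ for agent $3$. Then PPS is an equilibrium, but there is also a perfect Bayesian equilibrium in which agents $1$ and $2$ conceal $u$ until they solve $v$.
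\end{example}

\begin{proof}
The condition of \cite[Theorem 2.1]{BGK} reads $5\ge66/23$ for agents $1$ and $2$, and $8\ge126/23$ for agent $3$. So PPS is an equilibrium.

Now let every agent publish all she has on solving $v$, and let agents $1$ and $2$ never publish $u$ alone. Let agent $3$ publish $u$ at an optimal time; one exists because her payoff is continuous in that time, up to and including $\infty$. At time $t$, she lacks $u$ with probability $e^{-t}$, and she holds it unpublished with probability at most $\int_0^te^{-r-21(t-r)}\,dr\le e^{-t}/20$. Given her silence, she therefore lacks $u$ with probability at least $20/21$.

In that case agent $1$, if he holds $u$, has probability at least $1/3$ of solving $v$ before agent $2$ solves $v$ and before agent $3$ solves $u$. At all times, then, concealment is worth at least $\frac{20}{21}\cdot\frac43>1.26$ to him. Publication is worth $1+\frac3{23}<1.14$. The same holds for agent $2$.
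\end{proof}

The second example shows that, even in the SA model, threats can sustain concealment in a Nash equilibrium. It is verified in Section~\ref{sec:extra}.

\begin{example}\label{ex:threat}
Take a line $1\prec2\prec3$, abilities $(1,1,\varepsilon)$, rewards $(\varepsilon^2,3,5)$ and simplicities $(6/\varepsilon^2,1,1)$. Then $w=(6,3,5)$ and $\alpha<1/2$, so $w_u>\alpha w_v$ for all $u\prec v$. For small $\varepsilon$, there is a Nash equilibrium in which the weak agent conceals subtask $1$.
\end{example}

\subsection{Overview of our Results}

We state the results here for the SA model. A \emph{perfect equilibrium} is a perfect Bayesian equilibrium with independent beliefs, in which an agent who stays silent against all expectation is thought to possibly have nothing to publish (Definition~\ref{def:perfect}).

\begin{result}\label{res:1}
Under the SA model, on any acyclic network, suppose that every pair $u\prec v$ satisfies
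\[
w_u\ge w_v\quad\text{if the pair has a side subtask},\qquad
w_u>\alpha w_v\quad\text{if it has none}.
\]
Then PPS is a subgame-perfect equilibrium, and all agents follow PPS along the path of every perfect equilibrium.

Conversely, suppose that a system of inequalities $w_u\ge\theta_{uv}w_v$ $(u\prec v)$ guarantees that PPS is a subgame-perfect equilibrium. Then it implies the bounds above, with $\ge$ in place of $>$.
\end{result}

\begin{itemize}
\item \emph{Both results of \cite{BGK} become uniqueness results.} Their hypotheses are special cases of ours, except for equality at $\alpha$ on the line.
\item \emph{Approximate proportionality works beyond the line.} Suppose the project consists of successive layers of parallel subtasks, each layer requiring all of the previous one. Then no pair has a side subtask, and $\alpha$ is the threshold for both existence and uniqueness.
\item \emph{An exact condition for existence.} When the $w_u$ are distinct, PPS is subgame perfect if and only if every pair $u\prec v$ has $w_u\ge\alpha w_v$ and no side subtask $y$ with $w_u<w_y<w_v$ (Theorems~\ref{thm:exist} and~\ref{thm:converse}).
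\item \emph{General aptitudes} are covered by Theorem~\ref{thm:perfect}.
\end{itemize}

Example~\ref{ex:threat} shows that Main Result~\ref{res:1} is false for Nash equilibria. With larger rewards on early subtasks, no refinement is needed.

\begin{result}\label{res:2}
Under the SA model, on any acyclic network, suppose that $w_u\ge w_v$ for all $u\prec v$. Then agent $i$ can secure the fraction $a_i/A$ of the total reward in expectation, whatever the others do, and all agents follow PPS along the path of every Nash equilibrium.
\end{result}

\begin{itemize}
\item On lines and layered networks, $w_u>(1-\min_ia_i/A)\,w_v$ suffices.
\item For every network and every positive aptitude matrix, some rewards make PPS the outcome of every Nash equilibrium (Theorem~\ref{thm:nash}).
\end{itemize}

\begin{result}\label{res:3}
All the equilibria in Main Results~\ref{res:1} and~\ref{res:2} minimize the expected makespan. For general aptitudes, there are rewards under which every Nash equilibrium is within a factor $m/H_m$ of optimal, where $H_m=\sum_{k\le m}1/k$.
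\end{result}

The factor $m/H_m$ is tight for these rewards. It closes the gap between the bounds $m$ and $\Omega(m/\log m)$ in \cite{BGK}.

\medskip\noindent\textbf{Technical Novelty:} The proofs in \cite{BGK} analyze one agent facing opponents who share. Here any number of agents may conceal at once, with beliefs that change over time. Under the hypotheses of Main Result~\ref{res:1}, an agent who shares can fall below her fair share only while two of her rivals conceal \emph{the same} subtask. But when two agents conceal the same subtask, each could claim its reward by publishing. The total reward is fixed, so in equilibrium these overlapping claims must be offset by the losses of agents who have nothing to publish. Present duplication is thus bounded by expected future duplication. A Gr\"onwall argument, whose constant is below $1$ exactly above the threshold $\alpha$, then forces duplication to vanish.

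\subsection{Related Work}

The model and the subgame values in Theorem~\ref{thm:exist} come from \cite{BGK}, and our pairwise virtual rewards refine their virtual rewards. They observe that uniqueness on a line is easy for two agents, because the game is constant-sum. For more agents they obtain it when a sufficiently able group is committed to PPS.

The closest later work is by Heesen \cite{Heesen,HeesenTR}, who builds on Boyer \cite{Boyer}. He proves uniqueness without commitment, in an extensive-form model with stages on a line. His hypothesis is that credit is proportional to difficulty or favors earlier stages; in our notation, $R_ua_i(u)\ge R_va_i(v)$ for all $i$ and all $u\prec v$. This implies the hypotheses of both of our uniqueness theorems, which also allow general networks and later stages that pay more.

Bergstrom, Foster and Song \cite{BFS} add entry decisions to the line and prove that a sharing equilibrium exists. Delayed disclosure in races with privately observed progress is studied by Hopenhayn and Squintani \cite{HS11,HS16}, and by Song and Zhao \cite{SZ}.

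\medskip\noindent\textbf{Outline:} Section~\ref{sec:game} defines the game and proves existence. Section~\ref{sec:unique} proves uniqueness and the optimality of the bounds. Section~\ref{sec:eff} treats the makespan. Section~\ref{sec:disc} says what remains open, and Section~\ref{sec:extra} verifies Example~\ref{ex:threat}.

\section{The Treasure-Hunt Game on Acyclic Subtask-Networks}\label{sec:game}

\subsection{Extensive-Form Representation}

\begin{itemize}
\item \textbf{Task Structure:} The subtasks $[m]$ are partially ordered by $\prec$. Rewards and aptitudes are positive and commonly known, and $R(K)=\sum_{u\in K}R_u$. A set is \emph{closed} if it contains all predecessors of its members. A subtask is \emph{available at} a closed set $K$ if it lies outside $K$ and all its predecessors lie in $K$.

\item \textbf{System Dynamics:} The published subtasks form a closed set $P$, and agent $i$ knows a closed set $K_i\supseteq P$. Her \emph{captive} subtasks are those of $K_i\setminus P$. If she has none, she is \emph{empty-handed}. Unless $K_i=[m]$, she divides one unit of effort among the subtasks available at $K_i$. With effort $x_i(u)$ on $u$, she solves it at rate $x_i(u)a_i(u)$, independently of the other agents.

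\item \textbf{Publication:} At any time, an agent may publish any nonempty set of her captive subtasks that keeps $P$ closed. She receives their rewards. Simultaneous publishers of a subtask split its reward. There is no private communication.

\item \textbf{Strategy Space:} Publications divide the play into \emph{rounds}. Each round has its own clock, and agents may publish at time $0$ of a round. Given the public history and her private history, agent $i$ chooses a possibly randomized \emph{plan} for the round. It specifies her effort, a publication time $\tau_i\in[0,\infty]$ and a set to publish, all adapted to her own discoveries. She observes nothing about the others during a round. We may therefore let each plan run in isolation, and end the round at $\tau=\min_i\tau_i$. We write $\tau_{-i}=\min_{j\ne i}\tau_j$.
\end{itemize}

Let $\G^i_{P,K}$ be the subgame in which $P$ is public, agent $i$ knows $K\supseteq P$, and the others are empty-handed. Following \cite{BGK}, we say that \emph{PPS is subgame perfect} if there is a profile in which all agents always publish everything at once, and each agent $i$ best-responds in every $\G^i_{P,K}$. To compare this profile with others, we need beliefs.

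\begin{definition}[\textbf{Perfect equilibrium}]\label{def:perfect}
A perfect equilibrium consists of a strategy profile and beliefs. For each public history $h$ at which a round begins, and each agent $j$, the belief $\beta^h_j$ is a distribution over the private histories of $j$. We require the following.
\begin{enumerate}[label=(P\arabic*)]
\item After each $h$, the strategies form a Bayes--Nash equilibrium when the private histories are drawn independently from the $\beta_j^h$.
\item The belief about $j$ is updated by Bayes' rule, from her strategy and her own observed conduct, whenever the rule applies. Otherwise it is unrestricted.
\item Suppose that a round outlasts the earliest time by which $j$ was believed certain to publish. Then the belief about $j$ is replaced by one under which she is empty-handed with positive probability. The rest of the round counts as a new round in (P1) and (P2).
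\end{enumerate}
\end{definition}

Conditions (P1) and (P2) are among the usual requirements of perfect Bayesian equilibrium \cite{FT}. Condition (P3) only governs beliefs after a silence of probability zero.

\subsection{Conditions on the Rewards}

Put $a(u)=\sum_ia_i(u)$, $\sigma_i(u)=a_i(u)/a(u)$ and $b_i(u)=R_ua_i(u)$. Agent $i$'s \emph{fair share} of the subtasks outside $K$ is
\[
V_i(K)=\sum_{u\notin K}\sigma_i(u)R_u,\qquad\text{so that}\qquad \sum_iV_i(K)=R([m]\setminus K).
\]

\begin{definition}[\textbf{Pairwise virtual rewards}]
For $i\ne j$, let $\gamma_{ij}(u)=\sigma_i(u)b_j(u)=\gamma_{ji}(u)$. Write $u\rhd v$ if $\gamma_{ij}(u)>\gamma_{ij}(v)$ for all $i\ne j$. Call $u$ and $v$ \emph{tied} if equality holds for all $i\neq j$. In either case we write $u\unrhd v$ and say that $u$ \emph{outranks} $v$.
\end{definition}

The relation $\unrhd$ is transitive. The sum $\sum_{j\ne i}\gamma_{ij}(u)=(1-\sigma_i(u))b_i(u)$ is the virtual reward of \cite{BGK}. We use five conditions.
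\begin{enumerate}[leftmargin=3.5em]
\item[(R)] Of any two incomparable subtasks, one outranks the other.
\item[(S)] If $y$ is a side subtask of $u\prec v$ and $y\unrhd u$, then $y\unrhd v$.
\item[(S$^+$)] If $y$ is a side subtask of $u\prec v$, then $u\unrhd v$ or $y\rhd v$.
\item[(M)] $b_i(u)>\gamma_{ij}(v)$ for all $u\prec v$ and $i\ne j$.
\item[(M$^+$)] $b_i(u)>\sum_{j\ne i}\gamma_{ij}(v)$ for all $u\prec v$ and all $i$.
\end{enumerate}
Condition (S$^+$) implies (S), and (M$^+$) implies (M). If $u\unrhd v$ whenever $u\prec v$, then the last four conditions hold. For any aptitudes, we can satisfy all five without ties, by letting the rewards decrease fast enough along a linear extension of $\prec$.

In the SA model, $\gamma_{ij}(u)=w_ua_ia_j/A$. So (R) is automatic, and $u\unrhd v$ means $w_u\ge w_v$. Condition (M) becomes $w_u>\alpha w_v$, and (M$^+$) becomes $w_u>(1-\min_ia_i/A)w_v$.

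We assume (R) from now on. The subtasks available at $P$ are pairwise incomparable, so some of them outrank all the others. These are the \emph{top} subtasks, and they form the set $\Top=\Top(P)$. A subtask outside $P$ is \emph{high} if the top subtasks do not outrank it. No high subtask is available at $P$, and a subtask outside $P$ that outranks a high one is high.

\begin{definition}[\textbf{Open strategy}]
An agent follows the \emph{open strategy} if she always publishes all her captive subtasks at once, and divides her effort equally among the top subtasks.
\end{definition}

\begin{lemma}\label{lem:high}
Under (S), every top subtask precedes every high subtask.
\end{lemma}

\begin{proof}
Let $y$ be top and $v$ high, and suppose that $y\not\prec v$. Some $u\prec v$ is available at $P$, and $u\neq y$. Since $y$ is available too, it is a side subtask of $u\prec v$. Now $y\unrhd u$, so (S) gives $y\unrhd v$. This contradicts the fact that $v$ is high.
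\end{proof}

\subsection{Progress Sharing is an Equilibrium}

\begin{theorem}\label{thm:exist}
Assume (R), (S) and (M), where the inequalities in (M) may be weak. If the others follow the open strategy, then it is a best response for $i$ in every $\G^i_{P,K}$, with value $R(K\setminus P)+V_i(K)$. Hence PPS is subgame perfect. Together with the belief that everyone is empty-handed, the open strategies form a perfect equilibrium.
\end{theorem}

\begin{proof}
Let $\Phi$ be the reward that $i$ has collected, plus $R(K_i\setminus P)+V_i(K_i)$. Her own publications do not change $\Phi$. While she works on $v$, the drift of $\Phi$ is
\begin{equation}\label{eq:phi}
\sum_{j\ne i}\Big(\gamma_{ij}(v)-\frac1{|\Top|}\sum_{u\in\Top}\big[b_j(u)\one_{u\in K_i}+\gamma_{ij}(u)\one_{u\notin K_i}\big]\Big).
\end{equation}
If $v$ is not high, each summand is at most $0$, since $b_j(u)\ge\gamma_{ij}(u)\ge\gamma_{ij}(v)$. If $v$ is high, then $\Top\subseteq K_i$ by Lemma~\ref{lem:high}, and $b_j(u)\ge\gamma_{ij}(v)$ by (M). Mixed effort averages these drifts, and if $K_i=[m]$ the positive terms are absent.

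So $\Phi$ is a bounded supermartingale under every strategy of $i$, and a martingale under the open strategy. The game ends almost surely, and $\Phi$ then equals her payoff. Finally, the stated beliefs agree with Bayes' rule for the open strategies.
\end{proof}

\section{Uniqueness without Committed Agents}\label{sec:unique}

Say that a profile has the \emph{open outcome} if, almost surely, every discovery is published at once and, at almost all times, the agents work only on top subtasks.

\begin{theorem}\label{thm:nash}
Assume (R), (S) and (M$^+$). Then the open strategy secures agent $i$ an expected reward of at least $V_i(\emptyset)$, whatever the others do. Every Nash equilibrium has the open outcome, with payoffs $V_i(\emptyset)$.
\end{theorem}

\begin{theorem}\label{thm:perfect}
Assume (R), (S$^+$) and (M). Then every perfect equilibrium has the open outcome, with payoffs $V_i(\emptyset)$.
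\end{theorem}

These theorems and Theorem~\ref{thm:exist} give Main Result~\ref{res:2} and the first half of Main Result~\ref{res:1}.

\subsection{The Payoff of the Open Strategy}

Let $Z=\bigcup_jK_j$ be the set of subtasks that somebody has solved. For an empty-handed agent $i$, a \emph{configuration} consists of $P$ and the knowledge and effort of the other agents. Define
\begin{equation}\label{eq:D}
D_i=\frac1{|\Top|}\sum_{u\in\Top}b_i(u)\big(1-\sigma_i(u)\one_{u\notin Z}\big)-\sum_{j\ne i}\sum_{v\notin Z}x_j(v)\gamma_{ij}(v).
\end{equation}

\begin{lemma}\label{lem:payoff}
Suppose that $i$ is empty-handed at some moment, and follows the open strategy from then on. Whatever the others do, her expected future reward is $\EE\big[V_i(Z)+\int D_i\,ds\big]$. Here $Z$ is evaluated at that moment, and the integral runs to the end of the game.
\end{lemma}

\begin{proof}
Consider her collected reward plus $V_i(Z)$. When she solves $u$, this quantity changes by $R_u-\sigma_i(u)R_u\one_{u\notin Z}$. She receives all of $R_u$, because a simultaneous publication has probability zero. When another agent solves $v\notin Z$, the quantity falls by $\sigma_i(v)R_v$. Nothing else changes it, so its drift is $D_i$. Her own work ends the game in finite expected time, and then $V_i(Z)=0$.
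\end{proof}

Call a configuration \emph{safe} for $i$ if $D_i>0$, or if $D_i=0$ and the following holds:
\begin{enumerate}[leftmargin=3.5em]
\item[(E)] No top subtask is captive, and every $j\ne i$ works only on subtasks tied with the top ones.
\end{enumerate}

\begin{lemma}\label{lem:safe}
A configuration is safe for $i$ if nobody works on a high subtask outside $Z$. Under (S) and (M$^+$), every configuration is safe for $i$.
\end{lemma}

\begin{proof}
Let $\gamma^*_{ij}$ be the common value of $\gamma_{ij}$ on $\Top$. We can rewrite \eqref{eq:D} as
\[
D_i=\frac1{|\Top|}\sum_{u\in\Top\cap Z}\sigma_i(u)b_i(u)+\sum_{j\ne i}\Big(\gamma_{ij}^*-\sum_{v\notin Z}x_j(v)\gamma_{ij}(v)\Big).
\]
If nobody works on a high subtask outside $Z$, then every term is nonnegative. They all vanish only if (E) holds.

Suppose instead that somebody does work on such a subtask. The subtasks outside $Z$ that receive effort are available at $Z$, so they are pairwise incomparable. One of them, $v$, outranks the rest, and so it is high. By Lemma~\ref{lem:high}, every top subtask precedes $v$ and hence lies in $Z$. Now \eqref{eq:D} and (M$^+$) give
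\[
D_i\ge\min_{u\in\Top}b_i(u)-\sum_{j\ne i}\gamma_{ij}(v)>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:finish}
Consider a Nash equilibrium with the following property. If an empty-handed agent switches to the open strategy at the start of a round of the equilibrium play, then almost surely the configuration is safe for her at almost all later times. Then the equilibrium has the open outcome, with payoffs $V_i(\emptyset)$.
\end{lemma}

\begin{proof}
Suppose that almost surely all agents are empty-handed when round $k$ begins. This is true for $k=1$. Let $P$ be the public set at that point. By Lemma~\ref{lem:payoff}, agent $i$ can switch there and obtain $\EE[V_i(P)+\int D_i\,ds]$ from then on, with $D_i\ge0$. The equilibrium payoffs from round $k$ on sum to at most $\sum_i\EE V_i(P)$. Hence each of them equals $\EE V_i(P)$, and $D_i=0$ almost everywhere after the switch.

The switch does not affect the plans of the others for round $k$. The first discovery of $i$ comes at an independent exponential time, which exceeds any given $s$ with positive probability. So for almost every $s$, property (E) holds for these plans almost surely on $\{\tau_{-i}>s\}$, and in particular on $\{\tau>s\}$. Two choices of $i$ cover all the agents.

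It follows that in equilibrium, all agents work on top subtasks until the first discovery of round $k$. The discovered subtask cannot stay captive for a positive time, so it is published at once. The next round again begins with everyone empty-handed, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nash}]
By Lemma~\ref{lem:safe}, all configurations are safe. Apply Lemmas~\ref{lem:payoff} and~\ref{lem:finish}.
\end{proof}

The guarantee of $V_i(\emptyset)$ holds even if the other agents coordinate and pool their knowledge in private, since the argument covers every configuration.

\subsection{Perfect Equilibria at the Optimal Threshold}

Under (M) alone, $D_i$ can be negative. We first show that this requires duplicated work.

\begin{lemma}\label{lem:cut}
Assume (S$^+$). For each closed $P\ne[m]$, there is a nonempty set $L\subseteq[m]\setminus P$ that contains no high subtask, and each of whose members precedes every subtask outside $P\cup L$.
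\end{lemma}

\begin{proof}
If there is no high subtask, take $L=[m]\setminus P$. Otherwise, consider the $\prec$-minimal high subtasks. They are pairwise incomparable, so one of them, $v$, outranks the rest. Let $L$ be the set of predecessors of $v$ outside $P$. It is nonempty and contains no high subtask.

Suppose that $x\in L$ does not precede some $y\notin P\cup L$. Then $y$ is a side subtask of $x\prec v$. As $x$ is not high, it does not outrank $v$. So (S$^+$) gives $y\rhd v$, and $y$ is high.

Choose a $\prec$-minimal high subtask $v'\preceq y$. We have $v'\ne v$ and $x\not\preceq v'$, since neither $v$ nor $x$ precedes or equals $y$. By minimality, $v'$ is incomparable with $v$, and so $v'\not\prec x$. Thus $v'$ is also a side subtask of $x\prec v$. Then (S$^+$) gives $v'\rhd v$, contrary to the choice of $v$.
\end{proof}

Fix such an $L$ for each $P$, and put
\[
\underline b_i=\min_{u\in L}b_i(u),\qquad c_i=\underline b_i/R(L).
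\]
Every subtask $u$ available at $P$ lies in $L$, and so $a_i(u)=b_i(u)/R_u\ge c_i$. Hence \emph{an empty-handed agent $i$ makes discoveries at rate at least $c_i$, however she divides her effort}. By (M), we can fix $\rho\in(0,1)$ such that $\gamma_{ij}(v)\le\rho\, b_i(u)$ for all $u\prec v$ and $i\ne j$.

Let $N_v$ be the number of agents who hold $v$ captive. The \emph{duplication} is
\[
X=\sum_{v\notin P}R_v\max(N_v-1,0).
\]
Let $X_{-i}\le X$ be the same quantity computed without agent $i$.

\begin{lemma}\label{lem:dup}
Under (S$^+$) and (M), we have $D_i\ge-\rho c_iX_{-i}$. If $X_{-i}=0$, then the configuration is safe for $i$.
\end{lemma}

\begin{proof}
Let $N$ be the number of agents who know all of $L$. Only they can work outside $L$. If $N=0$, then nobody works on a high subtask, and Lemma~\ref{lem:safe} applies.

If $N\ge1$, then $\Top\subseteq L\subseteq Z$. The first term of \eqref{eq:D} is then at least $\underline b_i$. Only those $N$ agents contribute to the second term, and each contributes at most $\rho\underline b_i$. Since $X_{-i}\ge(N-1)R(L)$, we get
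\[
D_i\ge\underline b_i(1-\rho N)\ge(1-\rho)\underline b_i-\rho c_iX_{-i}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Fix a perfect equilibrium. We prove the following invariant for every history $h$ that begins a round, and for every agent $i$.
\begin{quote}
Suppose that $i$ is empty-handed at $h$ and follows the open strategy, while the others follow the equilibrium with private histories drawn from the $\beta_j^h$. Then almost surely $X_{-i}=0$ at almost all later times.
\end{quote}
By (P2) and Lemmas~\ref{lem:dup} and~\ref{lem:finish}, the invariant implies the theorem.

We use induction on the number of unpublished subtasks, the case of none being trivial. Fix $h$ with public set $P$, and assume the invariant for all larger public sets. A deviation by $i$ within a round is independent of the plans of the others. So by (P2), their private histories at the start of the next round are still distributed according to the beliefs. We may therefore apply the induction hypothesis after such a deviation.

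Draw all private histories from $\beta^h$, and run the equilibrium plans for this round. These plans are independent. Put
\[
S_j(t)=\PP[\tau_j>t],\qquad S=\prod_jS_j,\qquad S_{-i}=\prod_{j\ne i}S_j,\qquad \bar t=\inf\{t:S(t)=0\}\in[0,\infty].
\]
For $t<\bar t$, let $\phi(t)=\EE[X(t)\mid\tau>t]$. This function is bounded by $C=nR([m])$.

Let $e_j(t)$ be the probability that $j$ is empty-handed throughout $[0,t]$. An empty-handed agent cannot publish, and her discovery rate is bounded and at least $c_j$. Hence $S_j$ never vanishes if $e_j(0)>0$, and
\begin{equation}\label{eq:e}
e_j(t)\le S_j(r)\,e^{-c_j(t-r)}\qquad(0\le r\le t).
\end{equation}

\medskip\noindent$\bullet$ \emph{Step 1: Present duplication is bounded by future duplication.}
Fix $t\in(0,\bar t)$ that is not an atom of any $\tau_j$. Let agent $i$ follow her equilibrium strategy, except that she switches to the open strategy if this round reaches time $t$. Let $\lambda_i\ge c_i$ be her discovery rate under the open strategy at $P$.

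If she has captive subtasks at time $t$, she collects their rewards and ends the round. Otherwise the round continues until her next discovery or until $\tau_{-i}$. In both cases $D_i\ge0$ almost everywhere in later rounds, by the induction hypothesis and Lemma~\ref{lem:dup}. By Lemma~\ref{lem:payoff}, her expected reward from $h$ onward on the event $\{\tau>t\}$ is therefore at least
\begin{equation}\label{eq:dev}
\EE\big[R(K_i(t)\setminus P)+V_i(Z(t));\ \tau>t\big]+e_i(t)\int_t^\infty e^{-\lambda_i(s-t)}\,\EE[D_i(s);\ \tau_{-i}>s]\,ds .
\end{equation}
Off this event, the deviation changes nothing. So by (P1), her equilibrium reward on $\{\tau>t\}$ is also at least \eqref{eq:dev}. These equilibrium rewards sum to at most $S(t)R([m]\setminus P)$. On the other hand,
\[
\sum_i\big[R(K_i\setminus P)+V_i(Z)\big]=R([m]\setminus P)+X .
\]
Summing \eqref{eq:dev} over $i$ thus gives
\[
S(t)\phi(t)\le-\sum_ie_i(t)\int_t^\infty e^{-\lambda_i(s-t)}\,\EE[D_i(s);\ \tau_{-i}>s]\,ds .
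\]
If $e_i(t)>0$, then $S_i$ never vanishes, so $S_{-i}(s)=0$ for $s\ge\bar t$. For $s<\bar t$, independence gives
\begin{equation}\label{eq:indep}
\EE[X_{-i}(s);\ \tau_{-i}>s]=S_{-i}(s)\,\EE[X_{-i}(s)\mid\tau>s]\le S_{-i}(s)\phi(s).
\end{equation}
By Lemma~\ref{lem:dup} and $\lambda_i\ge c_i$, we conclude that for all but countably many $t<\bar t$,
\begin{equation}\label{eq:key}
\phi(t)\le\rho\sum_ic_i\,\frac{e_i(t)}{S_i(t)}\int_t^{\bar t}e^{-c_i(s-t)}\,\frac{S_{-i}(s)}{S_{-i}(t)}\,\phi(s)\,ds .
\end{equation}

\medskip\noindent$\bullet$ \emph{Step 2: There is no duplication.}
Assume that $\bar t>0$, since otherwise there is nothing to prove. For $t<\bar t$, define
\[
\hat S_j(t)=\sup_{0\le r\le t}e^{-c_jr}\,\frac{S_j(t)}{S_j(r)},\qquad\hat S=\prod_j\hat S_j .
\]
We have $e^{-c_jt}\le\hat S_j(t)\le1$. The function $\hat S_j$ is nonincreasing: when $t$ grows to $t'$, the old terms of the supremum do not increase, and each new term is at most $e^{-c_jt}\le\hat S_j(t)$. The ratio $\hat S_j/S_j$ is nondecreasing. This fact and \eqref{eq:e} give, respectively,
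\[
\frac{S_j(s)}{S_j(t)}\le\frac{\hat S_j(s)}{\hat S_j(t)}\quad(s\ge t),\qquad\qquad
\frac{e_j(t)}{S_j(t)}\le\frac{e^{-c_jt}}{\hat S_j(t)} .
\]
Substituting these bounds in \eqref{eq:key}, we obtain, for almost every $t$,
\begin{equation}\label{eq:gron}
\hat S(t)\phi(t)\le\rho J(t),\qquad\text{where}\quad
J(t)=\int_t^{\bar t}g\,\hat S\,\phi\,ds,\qquad g(s)=\sum_j\frac{c_je^{-c_js}}{\hat S_j(s)} .
\end{equation}

Let $\Lambda(t)=\int_0^tg$. For $s\le t$ we have $\hat S_j(s)\ge\max\{e^{-c_js},\hat S_j(t)\}$. The substitution $z=e^{-c_js}$ then gives
\[
\Lambda(t)\le\sum_j\int_0^1\frac{dz}{\max\{z,\hat S_j(t)\}}=n+\log\frac1{\hat S(t)} .
\]
So $\hat S\le e^{n-\Lambda}$, and hence
\[
J(t)\le Ce^n\big(e^{-\Lambda(t)}-e^{-\Lambda(\bar t)}\big).
\]
Since $\rho<1$, it follows that $J(t)e^{\rho\Lambda(t)}\to0$ as $t\uparrow\bar t$, whether $\Lambda(\bar t)$ is finite or infinite.

But $J$ is locally absolutely continuous, and \eqref{eq:gron} gives $-J'\le\rho gJ$ almost everywhere. So $Je^{\rho\Lambda}$ is nonnegative and nondecreasing. It therefore vanishes identically. By \eqref{eq:gron}, $\phi=0$ almost everywhere on $[0,\bar t)$.

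\medskip\noindent$\bullet$ \emph{Step 3: The invariant holds at $h$.}
Let $i$ be empty-handed at $h$ and follow the open strategy. By \eqref{eq:indep}, almost surely $X_{-i}=0$ at almost all times of this round before $\bar t$. The induction hypothesis covers everything after the next publication. It remains to consider the possibility that the round outlasts $\bar t$.

If $\beta_i^h$ gives positive probability to $i$ being empty-handed, then $S_i$ never vanishes. So $\tau_{-i}\le\bar t$ almost surely, and the invariant holds. This settles the first case for all histories with public set $P$.

For any other belief, the round can outlast $\bar t$ only if $S_{-i}(\bar t)>0$ and $S_i(\bar t)=0$. Then (P3) starts a new round with the same public set, and the first case applies to it. This completes the induction.
\end{proof}

\subsection{The SA Model: the Bounds Cannot be Lowered}

\begin{theorem}\label{thm:converse}
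Under the SA model, suppose that PPS is subgame perfect. Then every pair $u\prec v$ has $w_u\ge\alpha w_v$, and has no side subtask $y$ with $w_u<w_y<w_v$.
\end{theorem}

\begin{proof}
Agents who follow PPS never work on high subtasks. Apply Lemmas~\ref{lem:safe} and~\ref{lem:finish} to the game that starts at any public set $P$ with everyone empty-handed. They show that all agents work on top subtasks, and that $i$ earns $V_i(P)$. So in $\G^i_{P,K}$, following PPS earns $R(K\setminus P)+V_i(K)$.

Suppose that $P$ has a single top subtask, and that the drift \eqref{eq:phi} is positive for some $v$ available at $K$. Then $i$ does strictly better by working silently on $v$ until the next discovery by anyone, and then returning to PPS. We exhibit such a subgame for each violation. In both cases, $K$ is the union of $P$ and the predecessors of $v$.

If $w_u<\alpha w_v$, let $P=\{x:x\not\succeq u\}$, and let $i$ be the strongest agent. Only $u$ is available at $P$, and $u\in K$. The drift is $(A-a_i)(\alpha w_v-w_u)>0$.

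If a side subtask has $w_u<w_y<w_v$, let $P=\{x:x\not\succeq u\text{ and }x\not\succeq y\}$. Only $u$ and $y$ are available at $P$. The top subtask is $y$, and $y\notin K$. The drift is $a_i(1-a_i/A)(w_v-w_y)>0$.
\end{proof}

\begin{proof}[Proof of the converse in Main Result~\ref{res:1}]
Let $w$ satisfy the system. By Theorem~\ref{thm:converse}, $w_u\ge\alpha w_v$ for all $u\prec v$. Suppose that $w_u<w_v$ for a pair with a side subtask $y$.

The system remains satisfied if we multiply $w$ on $\{x:x\preceq y\}$ by a factor greater than $1$. It also remains satisfied if we multiply $w$ on $\{x:x\succeq y\}$ by a factor less than $1$. Neither operation changes $w_u$ or $w_v$. So we can move $w_y$ strictly between $w_u$ and $w_v$, which contradicts Theorem~\ref{thm:converse}.
\end{proof}

\section{The Efficiency of All Equilibria}\label{sec:eff}

Under the SA model, every equilibrium in which all agents follow PPS minimizes the expected makespan \cite[Theorem 4.2]{BGK}. By Section~\ref{sec:unique}, this applies to all the equilibria in Main Results~\ref{res:1} and~\ref{res:2}. The next theorem, together with Theorem~\ref{thm:nash}, gives the rest of Main Result~\ref{res:3}.

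\begin{theorem}\label{thm:eff}
For general aptitudes, suppose that no two incomparable subtasks are tied. Then the expected makespan of the open outcome is at most $m/H_m$ times that of any centralized policy. This factor cannot be improved for any $m$.
\end{theorem}

\begin{proof}
All agents work on the same subtask at all times, so the expected makespan is $\sum_u1/a(u)$.

Any policy can be realized with independent unit exponentials $E_u$, where $u$ is first solved when its accumulated solution rate reaches $E_u$. That rate never exceeds $a(u)$, so the makespan is at least $\max_uE_u/a(u)$. The function $f(z)=\EE\max_uz_uE_u$ is convex and symmetric in the coordinates of $z$. Averaging over permutations gives
\[
f(z)\ge\Big(\frac1m\sum_uz_u\Big)\,\EE\max_uE_u=\frac{H_m}m\sum_uz_u .
\]
Taking $z_u=1/a(u)$ proves the bound.

For tightness, we adapt \cite[Example 3]{BGK}. Take $m\ge2$ parallel subtasks and $m$ agents, with $a_i(u)=1$ if $i=u$ and $a_i(u)=\varepsilon$ otherwise. The open outcome takes expected time $m/(1+(m-1)\varepsilon)$. Assigning each agent to her own subtask takes expected time $H_m$. Now let $\varepsilon\to0$.
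\end{proof}

\section{Discussion}\label{sec:disc}

The strongest statement one could hope for is that PPS is the only equilibrium outcome whenever it is a strict equilibrium. Example~\ref{ex:apt} refutes this for general aptitudes, and Example~\ref{ex:threat} refutes it for Nash equilibria.

For perfect equilibria in the SA model, we have proved it on lines and layered networks, and for two agents on any network. On all networks, we have proved it for the weakest system of lower bounds on reward ratios. One case remains, which we have neither proved nor refuted. It requires at least three agents, and a pair $u\prec v$ with a side subtask $y$ such that $w_y<w_u<w_v$. There, Theorem~\ref{thm:nash} gives uniqueness only above the larger threshold $1-\min_ia_i/A$. The obstacle is that rivals who work on $y$ can hurt a sharing agent without duplicating anything.

Three limitations should also be noted.
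\begin{itemize}
\item For non-separable aptitudes and $n\ge3$, we rank subtasks by the individual $\gamma_{ij}$, whereas \cite[Theorem 3.1]{BGK} ranks them by the sums over $j$. Our hypotheses therefore do not cover every instance of that existence theorem.
\item The model of \cite{BGK} also permits sharing a solution with selected agents. Our uniqueness theorems allow only public sharing, and the proof of Theorem~\ref{thm:perfect} relies on the independence that this provides.
\item The tightness in Theorem~\ref{thm:eff} concerns rewards that send all agents to the same subtask. Other rewards might do better.
\end{itemize}

\section{Additional Proofs}\label{sec:extra}

\begin{proof}[Proof of Example~\ref{ex:threat}]
The weak agent follows PPS, except that she never publishes subtask $1$ alone. The two strong agents follow PPS unless she does so. If she does, they \emph{punish} her: they follow PPS for one unit of time, and after that each conceals subtask $2$ until he solves subtask $3$ or somebody publishes subtask $2$.

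\emph{A strong agent best-responds.} He cannot trigger the punishment. Once anything is public, the others are empty-handed and follow PPS, so Theorem~\ref{thm:exist} applies. Before that, suppose that he holds subtask $1$, and consider $\Phi$ from the proof of that theorem. His own work raises $\Phi$ at rate at most $5$. The other strong agent lowers it at rate $6$, and a publication by the weak agent cannot raise it. So publishing at once is optimal.

\emph{The weak agent best-responds.} Suppose that she holds only subtask $1$. By waiting, she secures $V_3(\{1\})=4\varepsilon+O(\varepsilon^2)$. If she publishes, she gains $\varepsilon^2$ and is punished. Left to themselves, the strong agents then publish subtask $2$ after expected time
\[
\mu=\frac{1-e^{-2}}2+e^{-2}\int_0^\infty(1+t)^2e^{-2t}\,dt=\frac{1-e^{-2}}2+\frac54e^{-2}.
\]
So she wins subtask $2$ with probability at most $\varepsilon\mu$. To win subtask $3$, she must either solve both remaining subtasks herself, or solve subtask $3$ after a strong agent publishes subtask $2$ in the first unit of time. This has probability at most $\varepsilon(1-e^{-2})/2+O(\varepsilon^2)$. Her total is therefore at most $\varepsilon(4-e^{-2}/4)+O(\varepsilon^2)$, which is less than what she gets by waiting.

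Suppose next that she holds subtasks $1$ and $2$, and publishes only the first. Planning to delay the second until time $t$ of the new round gains her $O(\varepsilon\min\{t,1\})$. It loses her the reward $3$ with probability of order $\min\{t,1\}$. So she might as well publish both together. If she holds all three subtasks, publishing them all is clearly optimal.

She thus loses nothing by never triggering the punishment. Subject to this, the others follow PPS, and her first real choice comes when she holds two subtasks or when something is public. From that point, PPS is optimal by Theorem~\ref{thm:exist}.
\end{proof}

\end{document}
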